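\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\al}{\mathsf{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\aq}{/\!\!/}

\begin{document}

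\title[Stable topology of Anosov representations]{The stable topology of spaces of Anosov representations of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak homotopy type of the space of Anosov representations of a free group in $\GL(n,\R)$ or $\GL(n,\C)$, of any flag type, in the limit obtained by adding trivial summands. In this limit the topological invariants of Guichard and Wienhard are complete and take all possible values. In particular, two projective Anosov representations in $\SL(n,\R)$ are stably connected if and only if their leading eigenvalues have the same signs, and any two in $\SL(n,\C)$ are stably connected. Using Kempf--Ness theory, we also show that the stable moduli space of complex projective Anosov representations is aspherical, and we compute its fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

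Let $\Gamma$ be a free group of rank $r\geq2$ with word length $|\cdot|$, and let $\F$ be $\R$ or $\C$. Write $K(n)$ for $\mathrm{O}(n)$ or $\U(n)$ accordingly, and $s_1\geq s_2\geq\cdots$ for the singular values of a matrix. A representation $\rho:\Gamma\to\GL(n,\F)$ is \emph{$k$-Anosov} if $s_k(\rho(\gamma))/s_{k+1}(\rho(\gamma))$ grows exponentially in $|\gamma|$, and \emph{projective Anosov} if this holds for $k=1$. By \cite{KLP,BPS} this agrees with the original definition \cite{La,GW2}. Anosov representations form an open subset of $\Hom(\Gamma,\GL(n,\F))\simeq K(n)^r$. It is an open problem to describe the topology of this subset, or even its connected components.

In 2010 Guichard and Wienhard \cite{GW1} attached to an Anosov representation a bundle over the geodesic flow, whose topological type is a deformation invariant. They showed that it distinguishes the non-Hitchin components of maximal symplectic representations of surface groups. Further invariants and constraints for surface groups are due to Stecker and Treib \cite{ST} and to Kassel and Nolte \cite{KN}. In dynamics, Avila, Bochi and Yoccoz \cite{ABY}, following \cite{Yo}, set out to describe the components of the set of uniformly hyperbolic tuples in $\SL(2,\R)$. They did so for the full shift on two symbols, and found new phenomena with three. For Schottky groups in real hyperbolic spaces of large dimension, see Seo \cite{Se}. For free groups, we know of no general way to realize prescribed invariants, or to connect representations whose invariants agree. Our aim is to do both, for families of any dimension, once trivial summands may be added.

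Fix positive integers $d_1,\dots,d_p$, put $k_i=d_1+\cdots+d_i$, and let
$$H=K(d_1)\times\cdots\times K(d_p).$$
Let $\cA_n$ be the space of $\rho:\Gamma\to\GL(n,\F)$ such that $\rho\oplus1^N$ is $k_i$-Anosov for all $i$ and all large $N$. The maps $\rho\mapsto\rho\oplus1$ define a stable space $\cA_\infty=\bigcup_n\cA_n$. Let $\Sigma$ be the space of bi-infinite reduced words, $\sigma$ the shift, and $\Sigma_\sigma$ its mapping torus, which is the space of the geodesic flow of $\Gamma$.

\begin{thm}\label{main}
There is a weak homotopy equivalence
$$\cA_\infty\longrightarrow\Map(\Sigma_\sigma,BH)\times K(\infty)^r.$$
The first coordinate classifies the graded pieces of the Anosov flag of $\rho$, and the second takes the unitary parts of the generators.
\end{thm}

The first factor is large: over $\R$ it has infinitely many components. In the projective case they are detected by a simple invariant.

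\begin{cor}\label{signs}
Let $\rho,\rho':\Gamma\to\SL(n,\F)$ be projective Anosov. Say that they are stably connected if, for some $N$, a path of projective Anosov representations in $\SL(n+N,\F)$ joins $\rho\oplus1^N$ to $\rho'\oplus1^N$.
\begin{enumerate}
\item[$(i)$] If $\F=\C$, they are always stably connected.
\item[$(ii)$] If $\F=\R$, they are stably connected if and only if the eigenvalues of largest modulus of $\rho(\gamma)$ and $\rho'(\gamma)$ have the same sign for all $\gamma\neq1$.
\end{enumerate}
\end{cor}

We also treat the quotient by conjugation. For $\F=\C$, let $\X_n$ be the image of $\cA_n$ in the character variety $\Hom(\Gamma,\GL(n,\C))\aq\GL(n,\C)$.

\begin{thm}\label{moduli}
In the projective case $p=d_1=1$, the stable moduli space $\X_\infty$ is connected and aspherical, with fundamental group $H^1(\Sigma_\sigma;\Z)\oplus\Z^r$.
\end{thm}

These results are stable ones. We give no bound on the number of summands needed, and the classification in a fixed dimension remains open. Some stabilization is necessary (Remark \ref{unstable}).

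The proof passes from representations to tuples of matrices, which need not be invertible, and then to arbitrary continuous cocycles. The second step adapts the higher block presentations and shift equivalences of symbolic dynamics \cite{Wi}. The first is a dilation, in the spirit of the unitary dilation of a contraction \cite{SF}, with the Cayley graph of a finite group of large girth in place of the shift. Infinite dimensional representations of free groups were built from matrix systems by Kuhn and Steger \cite{KS}.

Here is an outline. Section 2 fixes notation and states two lemmas, whose proofs are in the appendix. In Section 3 we retract the space of dominated cocycles onto a space of isometric ones and identify the latter with a mapping space. In Section 4 we show that nothing is lost by using cocycles that depend on one letter. In Section 5 we dilate such cocycles to representations and finish the proof of Theorem \ref{main}. Section 6 deduces Corollary \ref{signs} and Theorem \ref{moduli}. The last section gives the analogous theorem for tuples of invertible matrices over other subshifts.

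\section{Preliminaries}

\subsection{Dominated cocycles}

Let $\al$ be a finite alphabet and $\Sigma\subset\al^\Z$ a transitive subshift in which every letter occurs, with $(\sigma x)_i=x_{i+1}$. Put $\Sigma_\sigma=\Sigma\times[0,1]/(x,1)\sim(\sigma x,0)$. Throughout, $V$ is a finite dimensional inner product space over $\F$, with isometry group $K(V)$.

A \emph{cocycle} is a continuous map $A:\Sigma\to\End(V)$. Its values may be singular. Write $A^t(x)=A(\sigma^{t-1}x)\cdots A(x)$. A continuous field $E$ of subspaces is \emph{invariant} if $A(x)E(x)\subset E(\sigma x)$. In that case let $\mu_t(x)$ be the minimum of $|A^t(x)v|$ over unit vectors $v\in E(x)$, and let $\nu_t(x)$ be the norm of the induced map $V/E(x)\to V/E(\sigma^tx)$.

\begin{defn}
The cocycle $A$ is $k$-dominated if it has an invariant field $E$ of $k$-planes such that, for some $\ell\geq1$,
$$\max\{1,\nu_\ell(x)\}<\mu_\ell(x)\qquad\text{for all }x\in\Sigma.$$
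\end{defn}

Note that we include expansion along $E$ in the definition. Since $\mu$ is supermultiplicative and $\nu$ is submultiplicative, the condition says that $\max\{1,\nu_t\}/\mu_t\to0$ uniformly, and then the convergence is exponential. So the definition makes sense on vector bundles, and is unchanged by a \emph{change of gauge} $A(x)\mapsto g(\sigma x)A(x)g(x)^{-1}$ with $g$ continuous.

\begin{lem}\label{basic}
Let $A$ be a cocycle on $V$.
\begin{enumerate}
\item[$(i)$] If $A$ is $k$-dominated with field $E$ and $k'$-dominated with field $E'$, where $k\leq k'$, then $E\subset E'$. In particular $E$ is unique.
\item[$(ii)$] Suppose $W$ is an invariant field and $A^q(x)V\subset W(\sigma^qx)$ for some $q$ and all $x$. If $A|_W$ is $k$-dominated, then so is $A$.
\item[$(iii)$] Given $c\geq1$, $\theta\in(0,1)$ and $\ell\geq 1$, there is $\delta>0$, independent of $V$, with the following property. If $\|A\|\leq c$ and $A$ has an invariant field $E$ of $k$-planes with $\max\{1,\nu_\ell\}\leq\theta\mu_\ell$, then every $A'$ with $\|A'-A\|\leq\delta$ is $k$-dominated. Its field tends to $E$ uniformly as $A'\to A$.
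\end{enumerate}
\end{lem}

Let $\cC(V)$ be the space of cocycles that are $k_i$-dominated for all $i$, with the uniform topology. By the lemma it is open in the space of all cocycles, and each $A\in\cC(V)$ has an invariant flag $E_1\subset\cdots\subset E_p$ which varies continuously with $A$. On a compact subset of $\cC(V)$ one triple $(c,\theta,\ell)$ serves for all $A$ and all $i$: cover the subset by finitely many neighborhoods and take a common multiple of their values of $\ell$.

Let $\cD(V)\subset\cC(V)$ consist of the cocycles of the form $A(x)=T_{x_0}$. We identify them with tuples $T=(T_a)_{a\in\al}$.

\subsection{Representations as cocycles}

For the free group $\Gamma=\langle a_1,\dots,a_r\rangle$ we take $\al=\{a_i^{\pm1}\}$ and $\Sigma=\{x\ |\ x_{i+1}\neq x_i^{-1}\text{ for all }i\}$. Put $\cR(V)=\Hom(\Gamma,\GL(V))$. A representation $\rho$ defines the cocycle $x\mapsto\rho(x_0)$, whose products of length $t$ are the $\rho(\gamma)$ with $|\gamma|=t$.

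The condition that $\rho\oplus1^N$ be $k$-Anosov for one, and then every, $N>k$ says that
\begin{equation}\label{growth}
s_k(\rho(\gamma))\big/\max\{1,s_{k+1}(\rho(\gamma))\}\quad\text{grows exponentially in }|\gamma|.
\end{equation}
This holds if and only if the cocycle of $\rho$ is $k$-dominated. Indeed, $s_k(A^t)\geq\mu_t$ and $s_{k+1}(A^t)\leq\nu_t$ for any invariant field of $k$-planes. Conversely, by the theorem of Bochi and Gourmelon \cite{BG} (see \cite[Section 2.2]{BPS}, also for $\F=\C$), an invertible cocycle with a uniform exponential gap between $s_k$ and $s_{k+1}$ has a dominated invariant splitting whose dominant summand $E$ has rank $k$. In a metric making the splitting orthogonal, $\mu_t=s_k$ and $\nu_t=s_{k+1}$ for large $t$. Thus our space of representations on $V$ is
$$\cA(V)=\{\rho\in\cR(V)\ |\ (\rho(a))_{a\in\al}\in\cD(V)\}.$$

If $|\det\rho|=1$, then $s_1^n\geq s_1/s_2$. So every projective Anosov representation with $|\det\rho|=1$ satisfies \eqref{growth} with $k=1$.

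\subsection{Stable spaces and natural homotopies}\label{conventions}

Write $\cC_n=\cC(\F^n)$, and similarly for $\cD$, $\cA$ and $\cR$. Adding a summand $1$ gives closed embeddings $\cC_n\to\cC_{n+1}$, and so on, and also closed embeddings of the orbit spaces by $K(n)$. The subscript $\infty$ denotes the union with the weak topology, in which every compact set lies in a finite stage.

Our constructions replace $V$ by $V\otimes\F^N$ for various $N$. We call a map or homotopy \emph{natural} if it commutes with conjugation by $K(V)$. The notation $A\simeq A'$ means that $A$ and $A'$, as functions of the given data, are joined by a natural homotopy in the stable space under discussion. Two facts will be used without comment. First, $A\oplus0\simeq A$ in $\cC_\infty$ and in $\cD_\infty$, by means of $A\oplus t$. Second, conjugation by a fixed isometry of $\F^N$ does not change a homotopy class, because after adding one more summand the isometry can be taken in the identity component. So we may reorder summands freely.

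All our homotopies are free ones. The next lemma converts them into statements about homotopy groups.

\begin{lem}\label{criterion}
Let $\varphi:X\to Y$ be continuous, and suppose every fundamental group of $Y$ is virtually abelian. Suppose that for all compact $X_0\subset X$ and $Y_0\subset Y$ with $\varphi(X_0)\subset Y_0$ there is a continuous $\psi:Y_0\to X$ such that $\varphi\psi$ and $\psi\varphi|_{X_0}$ are homotopic to the inclusions of $Y_0$ and $X_0$. Then $\varphi$ is a weak homotopy equivalence.
\end{lem}

\section{The Equivariant Retraction onto Isometric Cocycles}

Let $\Fl(V)$ be the manifold of tuples $G=(G_1,\dots,G_p)$ of mutually orthogonal subspaces of dimensions $d_1,\dots,d_p$. It is the quotient of a Stiefel manifold by $H$, and $\Fl(\F^\infty)$ is a model for $BH$. Let $\cB(V)$ be the space of pairs $(G,u)$, where $G:\Sigma\to\Fl(V)$ is continuous and $u$ consists of isometries $u_i(x):G_i(x)\to G_i(\sigma x)$ continuous in $x$.

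Given $A\in\cC(V)$, put $E_0=0$, $E_{p+1}=V$ and $G_i=E_i\cap E_{i-1}^\perp$. Then $A$ is upper triangular, with blocks $A_{ij}(x):G_j(x)\to G_i(\sigma x)$. For $i\leq p$ the block $A_{ii}$ is invertible, and we let $u_i$ be the isometric factor in its polar decomposition.

\begin{prop}\label{polar}
The map $\cC(V)\to\cB(V)$, $A\mapsto(G,u)$, is a $K(V)$-equivariant homotopy equivalence. It commutes with stabilization.
\end{prop}

\begin{proof}
The second statement is clear. A section is given by
$$(G,u)\mapsto2^pu_1\oplus2^{p-1}u_2\oplus\cdots\oplus2u_p\oplus0.$$
We deform each $A$ into the image of this section, naturally and without changing $(G,u)$.

First multiply $A_{ij}$ by $t^{j-i}$, with $t$ going from $1$ to $0$. For $t>0$ this is a change of gauge. At $t=0$ the products $A^\ell$ are replaced by their block diagonal parts. This does not increase $\nu_\ell$ and, as one sees from the inverse on $E_i$, it does not decrease $\mu_\ell$. Next scale the last diagonal block to $0$.

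Let $b$ be the maximum of $\|A_{ii}(x)^{\pm1}\|$ over all $x$ and all $i\leq p$. It is continuous in $A$. Multiply $A_{ii}$ by $\tau^{p+1-i}$, with $\tau$ going from $1$ to $2b^2$. This improves all the inequalities. At the end, every singular value of the $i$-th block exceeds $1$ and exceeds every singular value of the later blocks. Finally, move the positive polar factor of the $i$-th block linearly to the scalar $2^{p+1-i}$. The last property persists, so the cocycle stays dominated with $\ell=1$.
\end{proof}

For a space $Z$ let $C(\Sigma,Z)$ be the space of continuous maps. Since $\Sigma$ is compact and totally disconnected, a compact family of maps from $\Sigma$ to a manifold $Z$ is uniformly close, hence homotopic, to a family that is constant on the pieces of a fixed clopen partition. It follows that
\begin{equation}\label{pi}
\pi_jC(\Sigma,Z)=C(\Sigma,\pi_jZ)
\end{equation}
for $Z$ a connected manifold or a Lie group, where $\pi_jZ$ is discrete.

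Put $\mathcal{G}=C(\Sigma,H)$. Every $G:\Sigma\to\Fl(V)$ has a continuous orthonormal frame, and nearby fields have nearby frames. So framed fields form a principal $\mathcal{G}$-bundle over $C(\Sigma,\Fl(V))$. Writing $u$ in a frame identifies
\begin{equation}\label{bundle}
\mathcal{G}\longrightarrow\cB(V)\longrightarrow C(\Sigma,\Fl(V))
\end{equation}
with the associated bundle for the action $u\mapsto(g\circ\sigma)^{-1}ug$.

\begin{prop}\label{mapping}
There is a weak homotopy equivalence $\cB_\infty\to\Map(\Sigma_\sigma,BH)$.
\end{prop}

\begin{proof}
Send $(G,u)\in\cB(V)$ to the map $\Sigma_\sigma\to\Fl(V\oplus V)$ whose $i$-th subspace at $(x,t)$ is
$$\big\{\big(|\cos\pi t|\,v,\ \sin(\pi t)\,u_i(x)v\big)\ \big|\ v\in G_i(x)\big\}\qquad\text{for }t\leq\tfrac12,$$
$$\big\{\big(|\cos\pi t|\,v,\ \sin(\pi t)\,v\big)\ \big|\ v\in G_i(\sigma x)\big\}\qquad\text{for }t\geq\tfrac12.$$
This commutes with stabilization, and classifies the bundles on $\Sigma_\sigma$ obtained by gluing the $G_i$ by means of the $u_i$.

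Restriction to $\Sigma\times\{0\}$ is a fibration of $\Map(\Sigma_\sigma,\Fl(V\oplus V))$ over $C(\Sigma,\Fl(V\oplus V))$, and we have defined a map from \eqref{bundle} to this fibration. In the limit both bases are path connected and the map between them is a weak equivalence, by \eqref{pi}. Over a constant field, the map of fibers is obtained by applying $C(\Sigma,-)$ to a map $H\to\Omega\Fl(V\oplus V)$. The loop attached to $h\in H$ lifts to a path of frames from a fixed frame $f$ to $fh$. So in the limit this map inverts the connecting isomorphisms $\pi_{j+1}BH\to\pi_jH$. By \eqref{pi} the map of fibers is a weak equivalence, and hence so is the map of total spaces.
\end{proof}

For a discrete abelian group $\pi$, the \v Cech cohomology group $H^1(\Sigma_\sigma;\pi)$ is $C(\Sigma,\pi)$ modulo the coboundaries $g-g\circ\sigma$.

\begin{cor}\label{groups}
We have $\pi_0\cB_\infty=H^1(\Sigma_\sigma;\pi_0H)$, and every fundamental group of $\cB_\infty$ is virtually abelian. If $\F=\C$, then for $j\geq1$ there is an exact sequence
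$$0\to H^1(\Sigma_\sigma;\pi_jH)\to\pi_j\cB_\infty\to\pi_{j-1}H\to0.$$
\end{cor}

\begin{proof}
Use the homotopy sequence of \eqref{bundle}. The group $\pi_1C(\Sigma,BH)=C(\Sigma,\pi_0H)$ acts on $\pi_0\mathcal{G}=C(\Sigma,\pi_0H)$ by adding coboundaries. By transitivity of $\sigma$, each stabilizer is the finite group of constants. So the image of the abelian group $\pi_1\mathcal{G}$ has finite index in $\pi_1\cB_\infty$. If $H$ is connected, take $u=1$ as base point. The connecting maps are then $g\mapsto g-g\circ\sigma$ on $C(\Sigma,\pi_jH)$, with kernel the constants.
\end{proof}

\section{Finite Memory and Homotopy Equivalence of Cocycle Spaces}

In this section we compare $\cD_\infty$ with $\cC_\infty$. For $q\geq1$, let $\cC^q(V)\subset\cC(V)$ consist of the cocycles that depend only on $x_{-q},\dots,x_0$. We first show how to delay a cocycle, and then how to store the past in the vector space.

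\begin{lem}\label{delay}
In $\cC_\infty$ we have $A\simeq A\circ\sigma^{-1}$. If $A$ depends only on $x_{-j},\dots,x_0$, then the homotopy depends only on $x_{-j-1},\dots,x_0$.
\end{lem}

\begin{proof}
For $\theta\in[0,\pi/2]$ define $I_\theta(x):V\to V\oplus V$ and $J_\theta(x):V\oplus V\to V$ by
$$I_\theta(x)=\begin{pmatrix}\cos\theta\,A(\sigma^{-1}x)\\ \sin\theta\end{pmatrix},\qquad
J_\theta(x)=\begin{pmatrix}\cos\theta&\sin\theta\,A(\sigma^{-1}x)\end{pmatrix},$$
and put $A_\theta(x)=I_\theta(\sigma x)J_\theta(x)$. Then $A_0=A\oplus0$ and $A_{\pi/2}=0\oplus(A\circ\sigma^{-1})$. Since $J_\theta(x)I_\theta(x)=A(\sigma^{-1}x)$, we have
$$A_\theta(x)I_\theta(x)=I_\theta(\sigma x)A(\sigma^{-1}x).$$
For $\theta>0$ the map $I_\theta$ is injective. Its image is thus an invariant field, on which $A_\theta$ is $A\circ\sigma^{-1}$ up to gauge, and $A_\theta$ takes its values in this field. Lemma \ref{basic}$(ii)$ gives $A_\theta\in\cC(V\oplus V)$.
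\end{proof}

Let $M_q$ be the inner product space with orthonormal basis $e_w$, indexed by all words $w=(w_1,\dots,w_q)\in\al^q$. For $a\in\al$ write $a\cdot w=(a,w_1,\dots,w_{q-1})$. For each pair $(a,w)$ choose $y=y(a,w)\in\Sigma$ with $y_0=a$, and with $(y_{-1},\dots,y_{-q})=w$ whenever such a point exists. For $B\in\cC^q(V)$ define a tuple on $V\otimes M_q$ by
$$\Lambda(B)_a(v\otimes e_w)=B(y(a,w))v\otimes e_{a\cdot w}.$$

\begin{lem}\label{memory}
The tuple $\Lambda(B)$ lies in $\cD(V\otimes M_q)$, and $\Lambda(B)\simeq B$ in $\cC_\infty$. For $T\in\cD(V)$ we have $\Lambda(T)\simeq T$ in $\cD_\infty$.
\end{lem}

\begin{proof}
Put $w(x)=(x_{-1},\dots,x_{-q})$. The field $V\otimes e_{w(x)}$ is invariant under the cocycle $\Lambda(B)$, the restriction to it is $B$, and $q$ steps map the whole space into it. So Lemma \ref{basic}$(ii)$ proves the first claim. The same holds if we multiply $\Lambda(B)_{x_0}$ on the right by $(1-t)+t\Pi(x)$, where $\Pi(x)$ is the orthogonal projection onto this field. At $t=1$ we obtain
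$$B(x)\otimes e_{w(\sigma x)}e_{w(x)}^*.$$
Add a new basis vector $e$ to $M_q$, and replace $e_{w(x)}$ by $\cos\theta\,e_{w(x)}+\sin\theta\,e$ in this formula, for $0\leq\theta\leq\pi/2$. This ends at $B\oplus0$.

For $T\in\cD(V)$ we have $\Lambda(T)_a=T_a\otimes S_a$, where $S_ae_w=e_{a\cdot w}$. Let $\omega$ be the sum of the coordinates on $M_q$, fix a word $w_0$, and put
$$S^t_a=(1-t)S_a+t\,e_{w_0}\omega,\qquad 0\leq t\leq1.$$
Then $\omega S_a^t=\omega$. On $\ker\omega$ we have $S^t_a=(1-t)S_a$, and any product of $q$ of the $S_a$ vanishes there. Hence
$$S^t_{x_{-1}}\cdots S^t_{x_{-q}}=f(x)\,\omega$$
for a vector $f(x)$ with $\omega(f(x))=1$, and $S^t_{x_0}f(x)=f(\sigma x)$. Lemma \ref{basic}$(ii)$, applied to the field $V\otimes f(x)$, shows that $(T_a\otimes S_a^t)_a$ is dominated. At $t=1$ it is $T\otimes e_{w_0}\omega$. Moving $\omega$ linearly to $e_{w_0}^*$ keeps the tuple dominated, by the same lemma for $V\otimes e_{w_0}$, and ends at $T\oplus0$.
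\end{proof}

\begin{prop}\label{tuples}
The inclusion $\cD_\infty\to\cC_\infty$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
We apply Lemma \ref{criterion}. Its hypothesis on fundamental groups holds by Proposition \ref{polar} and Corollary \ref{groups}. Let $Y_0\subset\cC(V)$ be compact.

Given $m\geq1$, partition $\Sigma$ according to $(x_{-m},\dots,x_m)$ and choose one point in each piece. Let $A^{(m)}$ be the cocycle which is constant on each piece and agrees with $A$ at the chosen point. The set $Y_0$ is equicontinuous. So for large $m$ the segment from $A$ to $A^{(m)}$ lies in $\cC(V)$ for every $A\in Y_0$. Fix such an $m$, put $q=2m$, and define
$$\psi(A)=\Lambda\big(A^{(m)}\circ\sigma^{-m}\big).$$
By Lemmas \ref{memory} and \ref{delay}, in $\cC_\infty$ we have $\psi(A)\simeq A^{(m)}\circ\sigma^{-m}\simeq A^{(m)}\simeq A$.

If $T\in\cD(V)$ then $T^{(m)}=T$. Applying Lemma \ref{delay} $m$ times gives a homotopy from $T\oplus0$ to $(T\circ\sigma^{-m})\oplus0$ inside $\cC^q(V\otimes\F^{2^m})$. Its image under $\Lambda$ is a homotopy of tuples from $\Lambda(T)\oplus0$ to $\psi(T)\oplus0$. So $\psi(T)\simeq\Lambda(T)\simeq T$ in $\cD_\infty$.
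\end{proof}

\section{Dilation of Tuples to Representations}

From now on $\Sigma$ is the space of reduced words. In a tuple $T\in\cD(V)$ the matrices $T_a$ and $T_{a^{-1}}$ are unrelated. We will make them inverse to each other on a larger space. The new coordinates carry vectors around a finite Cayley graph, so that anything leaving $V$ needs a long time to return.

Let $M\in\cR(V\oplus W)$. Its \emph{compression} is the tuple of upper left blocks $T_a=\mathrm{pr}_VM(a)|_V$, $a\in\al$. Let $L\geq2$. Since $\Gamma$ is residually finite, it has a finite quotient $Q$ in which no nonempty reduced word of length at most $L$ is trivial. Put
$$V_Q=V\oplus\bigoplus_{g\in Q\setminus\{1\}}W_g,$$
where each $W_g$ is a copy of $W$. For $a\in\al$ define $\Delta(M)(a)$ on $V_Q$ as follows:
\begin{itemize}
\item it maps $V\oplus W_{a^{-1}}$ to $V\oplus W_a$ by $M(a)$;
\item it maps $W_g$ to $W_{ag}$ by the identity, for $g\neq1,a^{-1}$.
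\end{itemize}
The operators attached to $a$ and $a^{-1}$ are inverse, so $\Delta(M)\in\cR(V_Q)$.

\begin{prop}\label{dilation}
Let $M$ range over a compact subset of $\cR(V\oplus W)$ on which the compression $T$ lies in $\cD(V)$. If $L$ is large enough, then $\Delta(M)\in\cA(V_Q)$ for all these $M$, and the tuple of $\Delta(M)$ is naturally homotopic to $T\oplus0$ in $\cD(V_Q)$.
\end{prop}

\begin{proof}
Write
$$\Delta(M)(a)=(T_a\oplus Z_a)+N_a.$$
Here $Z_a$ maps $W_g$ identically to $W_{ag}$ for $g\neq1,a^{-1}$ and vanishes on $W_{a^{-1}}$. The term $N_a$ consists of the other three blocks of $M(a)$, namely
$$V\to W_a,\qquad W_{a^{-1}}\to V,\qquad W_{a^{-1}}\to W_a.$$
It suffices to show that the tuple $(T\oplus Z)+tN$ is dominated for all $t\in[0,1]$. At $t=0$ we can then scale $Z$ to zero, because $\|Z_a\|\leq1$.

Choose $c\geq2$ bounding all $\|M(a)\|$, and choose $\theta<1$ and $\ell$ such that $\max\{1,\nu_\ell\}\leq\theta\mu_\ell$ for every compression $T$ and every $k_i$. Fix $\kappa\in(1,2]$ with $\kappa^\ell\theta<1$. Let $\delta$ be given by Lemma \ref{basic}$(iii)$ for $(c,\kappa^\ell\theta,\ell)$. None of these numbers depends on $L$.

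For $x\in\Sigma$ and $g\in Q\setminus\{1\}$, let $h(x,g)$ be the least $j\geq1$ with $x_{-1}x_{-2}\cdots x_{-j}=g$ in $Q$. If there is no such $j<L$, put $h(x,g)=L$. This function is locally constant in $x$, and
\begin{align*}
h(\sigma x,x_0)&=1,\\
h(\sigma x,x_0g)&=\min\{h(x,g)+1,L\}\qquad\text{for }g\neq1,x_0^{-1},\\
h(x,x_0^{-1})&=L.
\end{align*}
The first two identities follow from the definition. The third holds because, for $j<L$, the word $x_0x_{-1}\cdots x_{-j}$ is reduced and has length at most $L$.

Now change gauge by the operator which, at $x$, is the identity on $V$ and the scalar $\kappa^{h(x,g)-L/2}$ on $W_g$. The block $T_{x_0}$ is unchanged. The operator $Z_{x_0}$ becomes a cocycle $\widehat Z(x)$ of norm at most $\kappa$. The three blocks of $N_{x_0}$ are multiplied by
$$\kappa^{1-L/2},\qquad\kappa^{-L/2},\qquad\kappa^{1-L},$$
respectively. So the new cocycle is within $3c\kappa^{1-L/2}$ of $T\oplus\widehat Z$.

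The cocycle $T\oplus\widehat Z$ has norm at most $c$. For each of the invariant fields $E_i\subset V$ it satisfies $\max\{1,\nu_\ell\}\leq\kappa^\ell\theta\mu_\ell$. Since $\delta$ does not depend on $\dim V_Q$, any $L$ with $3c\kappa^{1-L/2}\leq\delta$ will do.
\end{proof}

We need two formulas. For any $T,S\in\End(V)$, the operator
$$R(T,S)=\begin{pmatrix}T&TS-1\\1&S\end{pmatrix}\quad\text{has inverse}\quad\begin{pmatrix}S&1-ST\\-1&T\end{pmatrix}.$$
Also, if $\mathsf{r}_\theta$ is the rotation of $V\oplus V$ through the angle $\theta$, then Whitehead's path
\begin{equation}\label{whitehead}
(T^{-1}\oplus1)\,\mathsf{r}_\theta\,(T\oplus1)\,\mathsf{r}_\theta^{-1},\qquad0\leq\theta\leq\pi/2,
\end{equation}
joins the identity to $T^{-1}\oplus T$ for every invertible $T$.

\begin{prop}\label{forget}
The map $\varphi:\cA_\infty\to\cD_\infty\times\cR_\infty$, $\varphi(\rho)=\big((\rho(a))_{a\in\al},\rho\big)$, is a weak homotopy equivalence.
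\end{prop}

\begin{proof}
The fundamental groups of the target are virtually abelian, by Proposition \ref{tuples}. So we may use Lemma \ref{criterion}. Take compact sets $X_0\subset\cA(V)$ and $Y_0\subset\cD(V)\times\cR(V')$ as in that lemma, where $V'$ is a second copy of $V$.

Put $W=(V\oplus V')\otimes\F^2$. For $(T,\eta)\in Y_0$ define $M(T,\eta)\in\cR(V\oplus W)$ on the free generators by
$$M(T,\eta)(a_i)=R(T_{a_i},T_{a_i^{-1}})\oplus\eta(a_i)\oplus1,$$
acting on $V\oplus W=(V\oplus V)\oplus V'\oplus(V\oplus V')$. By the formula for the inverse of $R$, its compression is $T$.

For $\rho\in X_0$, the representation $M(\varphi(\rho))$ sends $a_i$ to
$$\begin{pmatrix}\rho(a_i)&0\\1&\rho(a_i)^{-1}\end{pmatrix}\oplus\rho(a_i)\oplus1.$$
Scale the off-diagonal entry $1$ to zero, and then use \eqref{whitehead} on the summand $\rho(a_i)^{-1}\oplus\rho(a_i)$. This gives a natural homotopy $M_t(\rho)$ from $M(\varphi(\rho))$ to $\rho\oplus1_W$. Along it the compression is always the tuple of $\rho$.

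Choose $L$ large enough for Proposition \ref{dilation} to apply to all $M(T,\eta)$ and all $M_t(\rho)$. Define
$$\psi(T,\eta)=\Delta(M(T,\eta)).$$

Let $\Pi=\Delta(1)$ be the dilation of the trivial representation. Each $\Pi(a_i)$ is the identity on $V$ and permutes the $W_g$. On their sum it has the form $P_i\otimes1_{\F^2}\otimes1_{V\oplus V'}$, with $P_i$ a permutation matrix. Since $P_i\otimes1_{\F^2}$ has determinant $1$, the representation $\Pi$ is naturally homotopic to the trivial one through isometric representations that fix $V$.

We check that $\psi\varphi(\rho)\simeq\rho$. The homotopy $\Delta(M_t(\rho))$ lies in $\cA(V_Q)$. It ends at $\Delta(\rho\oplus1_W)$, which is the sum of $\rho$ and the restriction of $\Pi$ to $V^\perp$. Now deform this restriction to the trivial representation. Adding an isometric representation to $\rho$ preserves \eqref{growth}, so we stay in $\cA(V_Q)$.

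It remains to check that $\varphi\psi(T,\eta)\simeq(T,\eta)$, and we may treat the two coordinates separately. For the first, this is Proposition \ref{dilation}. For the second there is no domination condition, and each generator can be deformed on its own. We have $\psi(T,\eta)(a_i)=\Pi(a_i)\widetilde M_i$, where $\widetilde M_i$ acts as $M(T,\eta)(a_i)$ on $V\oplus W_{a_i^{-1}}$ and as the identity elsewhere. Deform $\Pi(a_i)$ to the identity. Scale $T$ to zero inside $R$, and deform the rotation $R(0,0)$ to the identity. What is left is $\eta(a_i)$, acting on a copy of $V'$ that depends on $i$. Conjugating by rotations moves all these copies to the same one, and we arrive at $\eta\oplus1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{forget}, \ref{tuples}, \ref{polar} and \ref{mapping}, the maps
$$\cA_\infty\to\cD_\infty\times\cR_\infty\to\cC_\infty\times\cR_\infty\to\cB_\infty\times\cR_\infty\to\Map(\Sigma_\sigma,BH)\times\cR_\infty$$
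are weak equivalences. Polar decomposition retracts $\cR_n=\GL(n,\F)^r$ onto $K(n)^r$, compatibly with stabilization.
\end{proof}

\section{Components and Moduli Spaces}

\subsection{Signs of eigenvalues}

Let $\F=\R$, $\rho\in\cA_n$ and $\gamma\neq1$. Order the eigenvalues $\lambda_j$ of $\rho(\gamma)$ by decreasing modulus. There is a gap in modulus after each $\lambda_{k_i}$. So, with $k_0=0$, the product $\lambda_{k_{i-1}+1}\cdots\lambda_{k_i}$ is a nonzero real number. Call its sign $\varepsilon_i(\rho,\gamma)$.

\begin{thm}\label{components}
If $\F=\C$, then $\cA_\infty$ is path connected. If $\F=\R$, then
$$\pi_0\cA_\infty=H^1(\Sigma_\sigma;\Z/2)^p\times\Hom(\Gamma,\Z/2).$$
Two real representations lie in the same component if and only if they have the same $\varepsilon_i(\cdot,\gamma)$ and the same sign of the determinant, for all $i$ and all $\gamma\neq1$.
\end{thm}

\begin{proof}
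The description of $\pi_0$ follows from Theorem \ref{main} and Corollary \ref{groups}. In the real case, the $i$-th class is represented by the function $f_i(x)=\det u_i(x)\in\{\pm1\}$, computed in any frame. Periodic points of $\Sigma$ correspond to cyclically reduced words. At such a point, $E_i$ is the sum of the generalized eigenspaces for the $k_i$ largest eigenvalues of the corresponding product. So the product of $f_i$ over one period is $\varepsilon_i(\rho,\gamma)$, where $\gamma$ is the word.

It remains to recall the elementary case of Liv\v sic's theorem: a continuous $f:\Sigma\to\Z/2$ whose sum over every periodic orbit vanishes is a coboundary. After composing with a power of $\sigma$, we may assume that $f$ depends only on $x_0,\dots,x_m$, where $m\geq1$. It is then a function on the edges of the strongly connected directed graph whose vertices are the reduced words of length $m$. Its sum over every directed cycle is zero. So summing $f$ along directed paths from a base vertex gives a well defined primitive.
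\end{proof}

\begin{proof}[Proof of Corollary \ref{signs}]
The condition in $(ii)$ is necessary, because the leading eigenvalue is real, nonzero and continuous along a path of projective Anosov representations. Conversely, take $p=d_1=1$. Both representations lie in $\cA_n$, and Theorem \ref{components} joins their stabilizations by a path $\rho_t$ in some $\cA_m$. Put $\rho_t'=|\det\rho_t|^{-1/m}\rho_t$. This is projective Anosov with $|\det\rho'_t|=1$, so it lies in $\cA_m$. Then $\rho'_t\oplus(\det\rho_t')^{-1}$ is the required path in $\SL(m+1,\F)$.
\end{proof}

A locally constant function can have arbitrary sums over any finite set of distinct periodic orbits. So the signs $\varepsilon_i$ can be prescribed at will on finitely many pairwise non-conjugate elements that are not proper powers. In particular there are infinitely many stable components over $\R$. For the same reason $H^1(\Sigma_\sigma;\Z)$ has infinite rank.

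For example, let $r=2$, and lift to $\SL(2,\R)$ the holonomies of a hyperbolic one-holed torus and of a hyperbolic pair of pants, both with geodesic boundary. The commutator of the generators has negative trace in the first case and positive trace in the second. So these representations are stably connected over $\C$, but not over $\R$.

\begin{rem}\label{unstable}
Corollary \ref{signs} fails without stabilization. An Anosov representation in $\SL(2,\R)$ and its conjugate by $\mathrm{diag}(1,-1)$ have the same eigenvalues. But the attracting points of $a_1$, $a_2$ and $a_1^{-1}$ in $\R\mathrm{P}^1$ stay distinct along any path of Anosov representations, and the conjugation reverses their cyclic order.
\end{rem}

\subsection{The moduli space}

In this subsection $\F=\C$, and $Z_\infty/\U$ denotes the union of the orbit spaces $Z_n/\U(n)$.

We use the theorem of Neeman and Schwarz \cite{Ne,Sc}, as Florentino and Lawton \cite{FL} do for the full character variety. It provides a closed $\U(n)$-invariant set $\mathcal{K}\subset\cR_n$, the Kempf--Ness set, such that $\mathcal{K}/\U(n)\to\cR_n\aq\GL(n,\C)$ is a homeomorphism. It also provides an equivariant deformation retraction of $\cR_n$ onto $\mathcal{K}$ that preserves the fibers of the quotient map.

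\begin{prop}\label{split}
For every flag type, $\X_\infty$ is weakly homotopy equivalent to $(\cB_\infty/\U)\times(S^1)^r$.
\end{prop}

\begin{proof}
A representation is Anosov if and only if its semisimplification is \cite[Proposition 1.8]{GGKW}. Applied to $\rho\oplus1^N$, this shows that $\cA_n$ is a union of fibers of the quotient map. So the retraction restricts to $\cA_n$, and $\cA_n/\U(n)\to\X_n$ is a homotopy equivalence. These maps commute with stabilization.

Next we claim that
$$\cD_\infty/\U\to\cC_\infty/\U\qquad\text{and}\qquad\cA_\infty/\U\to(\cD_\infty/\U)\times(\cR_\infty/\U)$$
are weak equivalences. Compact subsets of the orbit spaces have compact preimages. The maps $\psi$ and the homotopies in Propositions \ref{tuples} and \ref{forget} are natural, so they descend. For the second map, note that $\psi$ and the homotopy $\varphi\psi\simeq\mathrm{id}$ are equivariant for all of $K(V)\times K(V')$. Finally, the orbit map of a connected compact Lie group is onto on fundamental groups \cite[Corollary II.6.3]{Br}. So the targets have virtually abelian fundamental groups, and Lemma \ref{criterion} proves the claim.

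By Proposition \ref{polar}, $\cC_n/\U(n)\simeq\cB_n/\U(n)$. The equivariant polar retraction of \cite[Section 3]{FL} gives $\cR_n/\U(n)\simeq\U(n)^r/\U(n)$. The union of the latter spaces is homotopy equivalent to $(S^1)^r$, by a theorem of Lawson \cite{Lw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Now $H=\U(1)$ and $G$ is a field of lines. By Proposition \ref{split}, we must show that $\cB_\infty/\U$ is an Eilenberg--MacLane space $K(H^1(\Sigma_\sigma;\Z),1)$.

Fix $x^0\in\Sigma$. Evaluation at $x^0$ is a fiber bundle $\cB_n\to\C\mathrm{P}^{n-1}$, with fiber
$$\cB^0_n=\{(G,u)\ |\ G(x^0)=\C e_1\}.$$
By Corollary \ref{groups} and its proof, $\cB_\infty$ is connected, $\pi_1\cB_\infty=H^1(\Sigma_\sigma;\Z)$, evaluation is an isomorphism on $\pi_2$, and the higher groups vanish. So $\cB^0_\infty$ is a $K(H^1(\Sigma_\sigma;\Z),1)$. Scalars act trivially on $\cB_n$, so $\cB_n/\U(n)=\cB^0_n/\U(n-1)$. We show that $\varphi:\cB^0_\infty\to\cB_\infty/\U$ satisfies the hypotheses of Lemma \ref{criterion}. The fundamental group of the target is abelian, being a quotient of $\pi_1\cB_\infty$.

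Let $Y_0\subset\cB^0_n/\U(n-1)$ be compact, with preimage $\widetilde Y_0$. The lines $G(x)$ form an equivariant Hermitian line bundle over $\widetilde Y_0\times\Sigma$, with a tautological embedding $j_0$ in $\C^n$. An element of $\U(n-1)$ that fixes $(G,u)$ acts on $G(x)$ by a scalar which is continuous in $x$. This scalar is $\sigma$-invariant, since the element commutes with $u$, and it equals $1$ at $x^0$. So it is always $1$. Hence the line bundle descends to $Y_0\times\Sigma$, together with $u$ and the unit section $e_1$ over $Y_0\times\{x^0\}$.

Choose an isometric embedding $j_1$ of the descended bundle in a trivial bundle $\C^N$, sending this section to $e_1$. To do so, extend the section over a clopen neighborhood $Y_0\times O$ of $Y_0\times\{x^0\}$, use it to embed the bundle there, and take any embedding elsewhere. Transporting $(G,u)$ by $j_1$ defines $\psi:Y_0\to\cB^0_N$.

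Over $\widetilde Y_0$, consider the embeddings $\cos\theta\,j_0\oplus\sin\theta\,j_1$ in $\C^n\oplus\C^N$. Follow them by the rotation, in the plane spanned by the two copies of $e_1$, that takes $(\cos\theta\,e_1,\sin\theta\,e_1)$ to $(e_1,0)$. This gives a $\U(n-1)$-equivariant homotopy in $\cB^0_{n+N}$ from the inclusion of $\widetilde Y_0$ to a fixed conjugate of $\psi\varphi$. It descends to $Y_0$, and so it supplies both of the required homotopies.
\end{proof}

\section{Some remarks on other subshifts}

Sections 3 and 4 apply to any transitive subshift $\Sigma\subset\al^\Z$. They give the stable topology in the setting of \cite{Yo,ABY,BG}, where one studies tuples of invertible matrices with no relations among them. Let $\cT_n=\cD_n\cap\GL(n,\F)^\al$. Our requirement of expansion is harmless here, since it can always be met by multiplying the tuple by a large scalar.

\begin{thm}
The space $\cT_\infty$ is weakly homotopy equivalent to $\Map(\Sigma_\sigma,BH)\times K(\infty)^\al$.
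\end{thm}

\begin{proof}
It suffices to apply Lemma \ref{criterion} to $\varphi:\cT_\infty\to\cD_\infty\times\GL(\infty,\F)^\al$, $\varphi(T)=(T,T)$. Given the two compact sets, take $\epsilon>0$ small and put
$$\psi(T,\eta)_a=\begin{pmatrix}T_a&-\epsilon\\ \epsilon&0\end{pmatrix}\oplus\epsilon\,\eta_a.$$
These matrices are invertible, and the tuple is dominated because it is close to $T\oplus0$. In the first coordinate of $\varphi\psi$, let $\epsilon$ go to $0$. In the second, let $T$ go to $0$ and $\epsilon$ to $1$, and undo the remaining rotation. This shows that $\varphi\psi(T,\eta)\simeq(T,\eta)$.

For invertible $T$, the matrices
$$\begin{pmatrix}T_a&-t\epsilon\\ t\epsilon&(1-t^2)\epsilon^2T_a^{-1}\end{pmatrix}\oplus\epsilon T_a,\qquad0\leq t\leq1,$$
are invertible, since the Schur complement of $T_a$ is $\epsilon^2T_a^{-1}$. They join $\psi\varphi(T)$ to $T\oplus\epsilon^2T^{-1}\oplus\epsilon T$. Raise $\epsilon^2$ to $\epsilon$, and use \eqref{whitehead} to reach $T\oplus\epsilon\oplus\epsilon$. All these tuples are within $O(\epsilon)$ of $T\oplus0$, so they are dominated. Finally raise $\epsilon$ to $1$.
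\end{proof}

The dilation of Section 5 changes a permutation representation near one vertex of a Cayley graph, which is possible because $\Gamma$ has no relations. We do not claim that Theorem \ref{main} extends to other hyperbolic groups.

\section*{Appendix}

We give the proofs that were postponed in Section 2. The first lemma is standard for invertible cocycles. We need it for singular ones, and with constants independent of the dimension.

\begin{proof}[Proof of Lemma \ref{basic}]
$(i)$ Suppose $v\in E(x)\setminus E'(x)$. Write $v=A^t(\sigma^{-t}x)v_t$ with $v_t\in E(\sigma^{-t}x)$. Evaluating $\mu_t$ and $\nu_t'$ at $\sigma^{-t}x$, we get
$$0<\mathrm{dist}(v,E'(x))\leq\nu'_t|v_t|\leq|v|\,\nu_t'/\mu_t.$$
So $\mu_t/\nu_t'$ is bounded. Since $k\leq k'$, there is also a vector in $E'(x)\setminus E(x)$, and in the same way $\mu'_t/\nu_t$ is bounded. But the product of these two ratios is $(\mu_t/\nu_t)(\mu'_t/\nu'_t)$, which tends to infinity.

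$(ii)$ Let $E\subset W$ be the field of $A|_W$. The map induced by $A^{t+q}(x)$ on $V/E$ factors through $W/E$ at $\sigma^qx$. So $\nu_{t+q}(x)$ is at most a constant times the value of $\nu_t(\sigma^qx)$ for $A|_W$. Also $\mu_{t+q}(x)\geq\mu_q(x)\mu_t(\sigma^qx)$, and $\mu_q$ is bounded away from zero. The claim follows.

$(iii)$ All implied constants depend only on $c$, $\theta$ and $\ell$. Note that $\theta^{-1}\leq\mu_\ell\leq c^\ell$ and $\mu_1\geq c^{1-\ell}$. Let $\|A'-A\|\leq\delta$, and write
$$A'^{\,\ell}(x)=\begin{pmatrix}\alpha&\beta\\ \xi&\zeta\end{pmatrix}$$
with respect to $E\oplus E^\perp$ at $x$ and at $\sigma^\ell x$. The least singular value of $\alpha$ is at least $\mu_\ell(x)-O(\delta)$, and
$$\|\beta\|=O(1),\qquad\|\xi\|=O(\delta),\qquad\|\zeta\|\leq\theta\mu_\ell(x)+O(\delta).$$
The graph of a small map $f:E(x)\to E(x)^\perp$ is sent onto the graph of $\Phi f=(\xi+\zeta f)(\alpha+\beta f)^{-1}$. Moreover
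$$\Phi f-\Phi f'=\big(\zeta-(\Phi f')\beta\big)(f-f')(\alpha+\beta f)^{-1}.$$
Put $\theta'=(1+\theta)/2$. Choose $\epsilon$ small, and then $\delta$ much smaller. On continuous sections $f$ of norm at most $\epsilon$, the formula for $\Phi f$ gives $\|\Phi f\|\leq\theta'\epsilon+O(\delta)\leq\epsilon$. The last identity then shows that $\Phi$ is a $\theta'$-contraction.

The fixed point of $\Phi$ has norm $O(\delta)$, and its graph $E'$ is invariant under $A'^{\,\ell}$. The field $x\mapsto A'(\sigma^{-1}x)E'(\sigma^{-1}x)$ is also invariant under $A'^{\,\ell}$. It is within $O(\delta)$ of $E$, by the lower bound on $\mu_1$. By uniqueness of the fixed point it equals $E'$, so $E'$ is invariant under $A'$. Finally, passing from $(A,E)$ to $(A',E')$ changes $\mu_\ell$ and $\nu_\ell$ by $O(\delta)$, whereas $\mu_\ell-\max\{1,\nu_\ell\}\geq(1-\theta)/\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{criterion}]
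Taking $Y_0$ to be a point shows that $\varphi$ is onto on $\pi_0$. Suppose $f:S^j\to X$, with $j\geq0$, and $\varphi f$ extends over the disc. Take $X_0$ and $Y_0$ to be the images of $f$ and of the extension. Then $\psi\varphi f$ extends over the disc and is homotopic to $f$. So $\varphi$ is injective on $\pi_0$ and on all homotopy groups.

Fix $x\in X$, and put $y=\varphi(x)$ and $P=\pi_1(Y,y)$. Given finitely many classes in $\pi_j(Y,y)$, $j\geq1$, take $X_0=\{x\}$ and let $Y_0$ contain representatives of them. Apply $\psi$, and move the base point from $\psi(y)$ back to $x$. Comparing with the track of $y$ under the homotopy, we find:
\begin{itemize}
\item[$(*)$] for every finite subset of $\pi_j(Y,y)$, some element of $P$ moves the whole subset into the image of $\varphi_*$.
\end{itemize}

Let $I\subset P$ be the image of $\pi_1(X,x)$, and let $P_0\subset P$ be an abelian normal subgroup of finite index. The conjugation action of $P$ on $P_0$ factors through the finite group $P/P_0$. If $P_0\not\subset I$, then for each element of $P/P_0$ we can choose an element of $P_0$ that it moves outside $I$. These form a finite set violating $(*)$. So $P_0\subset I$. Applying $(*)$ to a set of coset representatives shows that $I$ maps onto $P/P_0$, and therefore $I=P$. Consequently the image of $\varphi_*$ in each $\pi_j(Y,y)$ is $P$-invariant, and $(*)$ shows that it is the whole group.
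\end{proof}

\end{document}
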